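\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\ideal}[1]{\langle#1\rangle}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gr}{gr}
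\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[One Euler operator at a time]{Slopes of hypergeometric systems,\\
one Euler operator at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Schulze and U.~Walther
\cite{SW08} that, for every parameter $\beta$, the components of the
$L$-characteristic variety of the $A$-hypergeometric system $M_A(\beta)$
correspond to the faces of the $(A,L)$-umbrella.

The Euler operators are imposed one after the other, and at each step a
Samuel multiplicity can only go up. This produces all components at once,
together with the sharp lower bound for their multiplicities, without
Euler--Koszul homology or Cohen--Macaulay modules. The description of the
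slopes along coordinate subspaces follows.

We also recover the characteristic cycle of the Euler--Koszul complex and
its volume formula. None of these results needs $A$ to be pointed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and overview}

The irregularity of a linear ordinary differential operator at a point is
measured by the slopes of its Newton polygon. Y.~Laurent \cite{Lau87} found
a substitute for these numbers in several variables. One interpolates
between the order filtration $F$ and the $V$-filtration along a submanifold
by $L=pF+qV$, and records the ratios $p/q$ at which the $L$-characteristic
variety changes. Any finite set of operators in a left ideal bounds this
variety from above. A lower bound is harder to come by, as it is a statement
about all operators in the ideal.

For the hypergeometric systems $M_A(\beta)$ of I.M.~Gel'fand et al.\
\cite{GKZ89}, A.~Adolphson \cite{Ado94} gave an upper bound when $L=F$.
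M.~Schulze and U.~Walther treated all weights with
$L_x+L_\del=(c,\dots,c)$, $c>0$. Their main theorem
\cite[Cor.~4.17]{SW08} states that, for pointed $A$ and every $\beta$,
\begin{equation}\label{eq:main}
\ch^L(M_A(\beta))=\bigcup_{\tau\in\Phi_A^L}\bar C_A^\tau .
\end{equation}
Here $\Phi_A^L$ is a polyhedral complex, the $(A,L)$-umbrella, and
$C_A^\tau$ is the conormal bundle of a torus orbit. From this they obtain
the slopes along coordinate subspaces \cite[Cor.~4.18]{SW08}. They also
express the multiplicity $\mu_A^{L,\tau}$ of $\bar C_A^\tau$ in the
Euler--Koszul complex through indices and volumes, and show that it is the
generic and the minimal multiplicity of $\bar C_A^\tau$ in $M_A(\beta)$
\cite[Thms.~4.11, 4.21, 4.28]{SW08}.

Their proof of \eqref{eq:main} first shows that an alternating sum over all
Euler--Koszul homology is positive. The zeroth homology is then isolated by
a minimal counterexample argument over toric modules. This step rests on the
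Cohen--Macaulayness of normal semigroup rings and on the vanishing theorem of
L.F.~Matusevich, E.~Miller and U.~Walther \cite{MMW05}. The lower bound for
the multiplicities requires a further homological argument. The volume
formula is derived from branched coverings and Kouchnirenko's theory of
Newton nondegenerate functions.

Parts of the picture have since been approached differently.
M.-C.~Fern\'andez-Fern\'andez \cite{Fer10} finds the slopes along coordinate
hyperplanes, for any $A$ of full rank, by constructing Gevrey series.
C.~Berkesch, S.~Griffeth and E.~Miller \cite{BGM15} give an elementary proof
of holonomicity through systems of parameters. The multiplicities at special
$\beta$ are computed in \cite{BF20}, and S.~Tan \cite{Tan26} has proved
their upper semicontinuity. The last two papers quote \eqref{eq:main} from
\cite{SW08}, and we know of no other proof of it in the literature.

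Our proof starts from the observation that the Samuel multiplicity
$e(y_1,\dots,y_d;G)$ can be computed by dividing out one $y_i$ at a time, at
the price of subtracting a term for the kernel of $y_i$. The module
$M_A(\beta)$ is built in the same way, by dividing out one Euler operator at
a time. At each step the initial ideal may grow by more than the symbol of
that operator, but the excess is bounded by the very same kernel term. The
multiplicity therefore never drops, and it is positive at the outset for
reasons of dimension.

In Section~\ref{sec:toric} we find the variety of the initial toric ideal.
Section~\ref{sec:var} contains the inequality just described
(Proposition~\ref{prp:key}). It yields \eqref{eq:main} and the lower bound
simultaneously (Theorem~\ref{thm:main}), and then the slopes
(Corollaries~\ref{cor:slopes} and \ref{cor:hotta}). Up to this point we use
only polyhedral cones, textbook properties of Samuel multiplicities, and
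part~(a) of the lemma proved in the appendix.

In Section~\ref{sec:cycle} we identify the lower bound with the
Euler--Koszul characteristic (Theorem~\ref{thm:EK}), and with the
multiplicity of the initial toric scheme along an orbit
(Proposition~\ref{prp:local}). The volume formula (Theorem~\ref{thm:vol})
is then a count of lattice points. Pointedness is assumed only in
Corollary~\ref{cor:hotta} and where we speak of rank-jumping parameters. We
do not discuss the projectivized systems that appear in the preprint version
of \cite{SW08}.

The lemma in the appendix is classical: it is the spectral sequence of a
filtered complex with two terms. Related comparisons of kernels and
cokernels are due to G.~Laumon \cite{Lau83} and J.-E.~Bj\"ork
\cite[App.~IV]{Bjo93}. The closest use of this idea that we know is in
\cite{Tan26}, where it is applied to a central parameter of degree zero on a
curve in $\beta$-space. Our contribution is to apply it repeatedly to the
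Euler operators themselves, with Samuel multiplicities in place of lengths.

\section{Orbits of the graded toric ring}\label{sec:toric}

\subsection{Weights and torus action}

\begin{ntn}
Let $A\in\ZZ^{d\times n}$ have columns $a_1,\dots,a_n$ with $\ZZ A=\ZZ^d$.
A subset $\tau\subseteq\{1,\dots,n\}$ also stands for the corresponding set
of columns. Its rank is $\rk\tau$, and $\one^\tau\in\{0,1\}^n$ is its
indicator vector. The torus $\TT=(\CC^*)^d$ acts on $\CC^n$ by
$t\cdot\xi=(t^{a_j}\xi_j)_j$, and we put $O_A^\tau:=\TT\cdot\one^\tau$.

Let $D=\CC[x]\ideal{\del}$ be the Weyl algebra of $X=\CC^n$. Fix
$L=(L_x,L_\del)\in\QQ^{2n}$ with $L_x+L_\del=(c,\dots,c)$, $c>0$, and write
$v:=L_\del$. The entries of $L$ may have any sign. After rescaling they are
integers, and $L$ defines an increasing filtration $(L_mD)_{m\in\ZZ}$ with
symbol map $\sigma$ and graded ring $W=\CC[x,\xi]$, where
$\xi_j=\sigma(\del_j)$.

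The toric ideal $I_A\subseteq\CC[\del]$ is the kernel of
$\del_j\mapsto t^{a_j}$. We set
\[
I_A^L:=\gr I_A\subseteq\CC[\xi],\qquad S_A^L:=\CC[\xi]/I_A^L .
\]
All these objects are $\ZZ^d$-graded by $\deg\del_j=a_j=-\deg x_j$.
\end{ntn}

\begin{dfn}
A $\ZZ^d$-graded quotient $S$ of $\CC[\xi]$ is \emph{thin} if its graded
pieces have dimension at most one. We write $\Var(S)\subseteq\CC^n$ for its
variety, which is $\TT$-stable.
\end{dfn}

This is a weak form of the notion of an $A$-graded algebra
\cite[Ch.~10]{Stu96}. The ring $S_A^L$ is thin: if $u\ne u'$ and $Au=Au'$,
then $\sigma(\del^u-\del^{u'})$ is a nontrivial linear relation between
$\xi^u$ and $\xi^{u'}$.

\begin{lem}\label{lem:thin}
If $S$ is thin, two points of $\Var(S)$ with the same support lie in the
same orbit. In particular, $\Var(S)$ has finitely many orbits.
\end{lem}

\begin{proof}
Let $\eta,\zeta\in\Var(S)$ have support $\tau$. If $u,u'\in\NN^\tau$ and
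$Au=Au'$, then $\xi^u$ and $\xi^{u'}$ are nonzero and proportional in $S$,
so $\eta^{u-u'}=\zeta^{u-u'}$. Hence $a_j\mapsto\eta_j/\zeta_j$ defines a
character of $\ZZ\tau$. As $\CC^*$ is divisible, it extends to a character
$t\in\TT$ of $\ZZ^d$, and $\eta=t\cdot\zeta$.
\end{proof}

\subsection{The umbrella as part of a cone}

\begin{dfn}
Let $\Sigma\subseteq\QQ^d\times\QQ$ be the cone generated by
$\hat a_0:=(0,1)$ and the vectors $\hat a_j:=(a_j,v_j)$, $1\le j\le n$. The
\emph{$(A,L)$-umbrella} $\Phi_A^L$ is the set of faces of $\Sigma$ that omit
$\hat a_0$. We identify such a face with the set $\tau$ of all $j$ for which
it contains $\hat a_j$. The members of rank $d$ are the \emph{facets}; they
form the set $\Phi_A^{L,d-1}$.
\end{dfn}

For pointed $A$, the $(A,L)$-polyhedron of \cite[Def.~2.7]{SW08} is a cross
section of $\Sigma$ in which $\hat a_0$ represents the origin. So our
umbrella is the one defined there.

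We scale a supporting linear form so that it takes the value $1$ at
$\hat a_0$. Then $\tau\in\Phi_A^L$ if and only if there is a linear form
$h$ on $\QQ^d$ such that
\begin{equation}\label{eq:w}
w_j:=v_j-h(a_j)\quad\text{is zero for $j\in\tau$ and positive for
$j\notin\tau$.}
\end{equation}
A proper face of $\Sigma$ is an intersection of faces of codimension one.
If it omits $\hat a_0$, so does one of these, which then spans the graph of
some $h$. Hence every $\tau\in\Phi_A^L$ lies in a facet. A facet determines
its form $h$, and so it is maximal in $\Phi_A^L$.

The following statement corresponds to \cite[Thm.~2.14]{SW08}; for generic
weights see also \cite[Ch.~8]{Stu96}.

\begin{prp}\label{prp:orbits}
One has $\Var(S_A^L)=\bigsqcup_{\tau\in\Phi_A^L}O_A^\tau$. For
$\tau,\tau'\in\Phi_A^L$, the inclusion $O_A^\tau\subseteq\bar O_A^{\tau'}$
holds if and only if $\tau\subseteq\tau'$.
\end{prp}

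\begin{proof}
Let $\tau,h,w$ be as in \eqref{eq:w}, and let $g=\sum g_u\del^u\in I_A$ have
$L$-degree $m$. For real $z>0$, $g$ vanishes at $(z^{h(a_j)})_j$, so
\[
\sum_ug_u\,z^{(v\cdot u-m)-w\cdot u}=0 .
\]
Letting $z\to\infty$ gives $\sigma(g)(\one^\tau)=0$. Thus
$O_A^\tau\subseteq\Var(S_A^L)$.

Conversely, let $\eta\in\Var(S_A^L)$ have support $\rho$. The vector
$\sum_{j\in\rho}\hat a_j$ lies in the relative interior of a face $\Sigma'$
of $\Sigma$, and $\Sigma'$ contains all its summands. So for some integer
$k>0$,
\[
k\sum_{j\in\rho}\hat a_j=\sum_{j=0}^nu_j\hat a_j ,
\]
where $u_j\in\NN$ is positive exactly when $\hat a_j\in\Sigma'$. With
$u=(u_1,\dots,u_n)$ and $u'=k\one^\rho$, this says that $Au'=Au$ and
$v\cdot u'=u_0+v\cdot u$. If $u_0>0$ then
$\xi^{u'}=\sigma(\del^{u'}-\del^u)\in I_A^L$, contrary to
$\eta^{u'}\ne0$. Hence $u_0=0$, so $\Sigma'$ is a member
$\tau\supseteq\rho$ of $\Phi_A^L$, and $\xi^{u'}-\xi^u\in I_A^L$. It follows
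that $\eta^u\neq0$, whence $\tau=\rho$. By Lemma~\ref{lem:thin},
$\eta\in O_A^\tau$.

Finally, let $\tau\subseteq\tau'$ have forms $h,h'$. Then $h'-h$ is zero on
$\tau$ and positive on $\tau'\smallsetminus\tau$. The corresponding real
one-parameter subgroup of $\TT$ moves $\one^{\tau'}$ to $\one^\tau$ in the
limit. The converse holds because $\xi_j$ vanishes on $\bar O_A^{\tau'}$ for
$j\notin\tau'$.
\end{proof}

\section{Components of the characteristic variety}\label{sec:var}

\subsection{Samuel multiplicities and initial ideals}

Let $y=y_1,\dots,y_r$ lie in the maximal ideal of a Noetherian local ring,
and let $G$ be a finite module for which the length $\ell(G/\ideal yG)$ is
finite. Put
\[
e(y;G):=\lim_{k\to\infty}\frac{r!}{k^r}\,\ell\bigl(G/\ideal y^kG\bigr);
\]
for $r=0$ this is $\ell(G)$. We use the following standard facts
\cite[\S\S4.6--4.7]{BH93}.
\begin{enumerate}
\item[(M1)] The function $e(y;-)$ is nonnegative and additive in short exact
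sequences. One has $\dim G\le r$, and $e(y;G)>0$ if and only if $\dim G=r$.
\item[(M2)] For $r\ge1$, one has
$e(y;G)=e(y_2,\dots,y_r;G/y_1G)-e(y_2,\dots,y_r;0:_Gy_1)$.
\item[(M3)] The number $e(y;G)$ is the Euler characteristic of the Koszul
complex of $y$ on $G$.
\end{enumerate}
Property (M3) is not needed before Section~\ref{sec:cycle}.

\begin{prp}\label{prp:key}
Let $I_0\subseteq D$ be a left ideal, and let $f_1,\dots,f_d\in D$ be
nonzero, with symbols $y=y_1,\dots,y_d$. Put $I_i:=I_{i-1}+Df_i$, and assume
that $I_{i-1}f_i\subseteq I_{i-1}$ for all $i$. Let $\fP\subseteq W$ be a
minimal prime over $\gr I_0+\ideal y$, and put $G_i:=(W/\gr I_i)_\fP$. Then
\[
e(y;G_0)\le\ell(G_d)\le\ell(G_0/\ideal yG_0).
\]
\end{prp}

\begin{proof}
Each $G_i$ is a quotient of $G_{i-1}/y_iG_{i-1}$, which gives the second
inequality.

Fix $i$ and put $\lambda:=e(y_{i+1},\dots,y_d;-)$. By (M1), this is an
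additive and nonnegative function on finite $W_\fP$-modules killed by
$\gr I_0+\ideal{y_1,\dots,y_i}$. Right multiplication by $f_i$ is a
$D$-linear endomorphism of $D/I_{i-1}$ with cokernel $D/I_i$. It is filtered
once the filtration on its source is shifted, and its graded map is
multiplication by $y_i$. By Lemma~\ref{lem:filtered}(a), localized at $\fP$,
the kernel of $G_{i-1}/y_iG_{i-1}\to G_i$ and a certain quotient of
$0:_{G_{i-1}}y_i$ have finite filtrations with the same factors. Together
with (M2), this gives
\[
e(y_{i+1},\dots,y_d;G_i)
\ge\lambda(G_{i-1}/y_iG_{i-1})-\lambda(0:_{G_{i-1}}y_i)
=e(y_i,\dots,y_d;G_{i-1}).
\]
These inequalities for $i=1,\dots,d$ combine to $\ell(G_d)\ge e(y;G_0)$.
\end{proof}

\subsection{Existence of all components}

\begin{dfn}
Put $E_i:=\sum_ja_{i,j}x_j\del_j$ for $1\le i\le d$. For $\beta\in\CC^d$,
set
\[
H_A(\beta):=DI_A+\sum_iD(E_i-\beta_i),\qquad M_A(\beta):=D/H_A(\beta).
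\]
The \emph{$L$-characteristic variety} of $M_A(\beta)$ is
$\ch^L(M_A(\beta)):=\Var(\gr H_A(\beta))\subseteq T^*X$. Since $c>0$, the
symbol of $E_i-\beta_i$ is $\bar E_i:=\sum_ja_{i,j}x_j\xi_j$. The conormal
bundle of $O_A^\tau$ is
\[
C_A^\tau:=\{(x,\xi)\mid\xi\in O_A^\tau,\ \bar E(x,\xi)=0\},
\]
and $\fP_\tau\subseteq W$ denotes the ideal of its closure $\bar C_A^\tau$.
\end{dfn}

\begin{lem}\label{lem:sop}
If $S$ is thin and $\one^\tau\in\Var(S)$, then $\fP_\tau$ is a minimal prime
of $S[x]/\ideal{\bar E}$, and $\dim\bar C_A^\tau=n$.
\end{lem}

\begin{proof}
An orbit with support $\rho$ has dimension $\rk\rho$. Over it, the equations
$\bar E=0$ define a vector bundle of rank $n-\rk\rho$. By
Lemma~\ref{lem:thin}, the variety of $S[x]/\ideal{\bar E}$ is thus a finite
union of irreducible locally closed sets of dimension $n$. One of them is
$C_A^\tau$.
\end{proof}

For $\tau\in\Phi_A^L$ we may therefore define
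\begin{equation}\label{eq:mu}
\mu_A^{L,\tau}:=e\bigl(\bar E;S_A^L[x]_{\fP_\tau}\bigr),\qquad
\mu_{A,0}^{L,\tau}(\beta):=\ell\bigl((W/\gr H_A(\beta))_{\fP_\tau}\bigr).
\end{equation}
Theorem~\ref{thm:EK} will show that the first number agrees with the one so
denoted in \cite{SW08}.

\begin{thm}\label{thm:main}
For all $\beta\in\CC^d$,
\[
\ch^L(M_A(\beta))=\bigsqcup_{\tau\in\Phi_A^L}C_A^\tau
=\bigcup_{\tau\in\Phi_A^L}\bar C_A^\tau ,
\]
and $\mu_{A,0}^{L,\tau}(\beta)\ge\mu_A^{L,\tau}>0$ for all
$\tau\in\Phi_A^L$.
\end{thm}

\begin{proof}
The decomposition $D=\bigoplus_ux^u\CC[\del]$ respects the filtration, and
$DI_A=\bigoplus_ux^uI_A$. Hence $W/\gr(DI_A)=S_A^L[x]$. It follows that
$\ch^L(M_A(\beta))$ lies in the variety of $S_A^L[x]/\ideal{\bar E}$. By
Proposition~\ref{prp:orbits}, this closed set is
$\bigsqcup_\tau C_A^\tau$. It remains to prove the two inequalities, since
they imply $\bar C_A^\tau\subseteq\ch^L(M_A(\beta))$.

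Take $I_0=DI_A$, $f_i=E_i-\beta_i$ and $\fP=\fP_\tau$ in
Proposition~\ref{prp:key}. The prime $\fP$ is minimal by
Lemma~\ref{lem:sop}. The ideals $I_i$ are $\ZZ^d$-graded, and
$gf_i=(f_i+b_i)g$ for $g\in D$ of degree $b\in\ZZ^d$. So
$I_{i-1}f_i\subseteq I_{i-1}$, and the proposition gives
$\mu_{A,0}^{L,\tau}(\beta)\ge\mu_A^{L,\tau}$.

Choose a facet $\tau'\supseteq\tau$. By Proposition~\ref{prp:orbits}, the
variety of $S_A^L[x]$ contains $X\times\bar O_A^{\tau'}$, which is
irreducible of dimension $n+d$ and contains $\bar C_A^\tau$. Thus
$\dim S_A^L[x]_{\fP_\tau}\ge d$, and $\mu_A^{L,\tau}>0$ by (M1).
\end{proof}

\subsection{Slopes along coordinate subspaces}

For $\fV\subseteq\{1,\dots,n\}$, let $Y=\Var(x_j\mid j\in\fV)$. The order
filtration and the $V$-filtration along $Y$ have the weights
$F=(0,\dots,0,1,\dots,1)$ and $V=(-\one^\fV,\one^\fV)$. Consider $L=pF+qV$
with $p>0$ and $q\geq0$. As in \cite[Def.~3.4]{SW08}, $p/q$ is a
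\emph{slope} of a module along $Y$ at $0$ if the set of those components of
its $L$-characteristic variety which meet $T_0^*X$ is not locally constant
at $p/q$.

\begin{cor}\label{cor:slopes}
For every $\beta$, the slopes of $M_A(\beta)$ along $Y$ at $0$ are the
values of $p/q$ at which $\Phi_A^{pF+qV}$ is not locally constant.
\end{cor}

\begin{proof}
The variety $\bar C_A^\tau$ does not depend on $L$, determines $\tau$, and
contains the point $(0,\one^\tau)\in T_0^*X$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

Recall that $A$ is \emph{pointed} if some linear form is positive on all its
columns, and \emph{homogeneous} if some linear form equals $1$ on all of
them.

\begin{cor}\label{cor:hotta}
Let $A$ be pointed and $\beta\in\CC^d$. Then $A$ is homogeneous if and only
if $M_A(\beta)$ has no finite slope at $0$ along any coordinate subspace.
\end{cor}

\begin{proof}
If $A$ is homogeneous, the summand $pF$ can be absorbed into $h$ in
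\eqref{eq:w}. The umbrella is then the same for all $p,q>0$.

Otherwise we choose $Y$ as in \cite[Cor.~3.16]{SW08}. The polyhedron of
linear forms $h$ with $h(a_j)\ge1$ for all $j$ is nonempty and contains no
line. Let $h$ be a vertex. Then $\tau:=\{j\mid h(a_j)=1\}$ has rank $d$, and
its complement $\fV$ is nonempty. By \eqref{eq:w}, $\tau\in\Phi_A^{F+qV}$ if
and only if $q>q_0:=\max_jh(a_j)-1$. As $q_0>0$, the number $1/q_0$ is a
finite slope.
\end{proof}

Regular holonomic modules have no finite slopes along submanifolds (see
\cite{Lau87,LM99}). So, exactly as in \cite{SW08}, the corollary yields the
converse for pointed $A$ of R.~Hotta's theorem \cite{Hot98} that homogeneous
systems are regular.

\section{Multiplicities of the components}\label{sec:cycle}

\subsection{Euler--Koszul characteristic}

Right multiplication by the $E_i-\beta_i$ gives $d$ commuting endomorphisms
of $D/DI_A$. Their Koszul complex $K_\bullet(\beta)$ is the
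\emph{Euler--Koszul complex} of \cite{MMW05}, and its zeroth homology is
$M_A(\beta)$. We filter $K_i(\beta)=(D/DI_A)^{\binom di}$ by placing its
generators in degree $ic$. The induced filtrations on homology are good (see
the appendix), and we put
\[
\mu_{A,i}^{L,\tau}(\beta):=
\ell\bigl((\gr H_i(K_\bullet(\beta)))_{\fP_\tau}\bigr).
\]

\begin{thm}\label{thm:EK}
For all $\beta$, each $\gr H_i(K_\bullet(\beta))$ is supported in
$\bigcup_{\tau\in\Phi_A^L}\bar C_A^\tau$, and
\[
\sum_{i=0}^d(-1)^i\mu_{A,i}^{L,\tau}(\beta)=\mu_A^{L,\tau}
\quad\text{for all }\tau\in\Phi_A^L .
\]
\end{thm}

\begin{proof}
Let $d_i$ be the differentials and $\bar d_i:=\gr d_i$. The graded complex
is the Koszul complex of $\bar E$ on $S_A^L[x]$, and
\[
\im\bar d_{i+1}\subseteq\gr(\im d_{i+1})\subseteq\gr(\ker d_i)
\subseteq\ker\bar d_i .
\]
The middle quotient is $\gr H_i(K_\bullet(\beta))$. As a subquotient of
Koszul homology it is killed by $I_A^L$ and $\bar E$, which proves the first
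claim.

By Lemma~\ref{lem:filtered}, the modules $\gr(\im d_i)/\im\bar d_i$ and
$\ker\bar d_i/\gr(\ker d_i)$ have the same length $\delta_i$ at $\fP_\tau$.
It is finite by Lemma~\ref{lem:sop}, and $\delta_0=\delta_{d+1}=0$. So the
$i$-th Koszul homology has length
$\delta_{i+1}+\mu_{A,i}^{L,\tau}(\beta)+\delta_i$ at $\fP_\tau$. Take the
alternating sum and use (M3).
\end{proof}

\subsection{Multiplicity along an orbit}

For a Noetherian local ring $(B,\fm)$ of dimension $r$, we write
$e(B):=\lim_k r!\,\ell(B/\fm^k)/k^r$.

Let $S$ be thin with $\one^\tau\in\Var(S)$, and let $\fp_\tau\subseteq S$ be
generated by the $\xi_j$ with $j\notin\tau$. Evaluation at $\one^\tau$ shows
that the monomials in $\xi_\tau:=(\xi_j)_{j\in\tau}$ are nonzero modulo
$\fp_\tau$, and that two of them are equal in $S$ if they have the same
degree. So they span a copy of $S_\tau:=\CC[\NN\tau]$, which maps
isomorphically onto $S/\fp_\tau$. In particular, $\fp_\tau$ is the prime
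ideal of $\bar O_A^\tau$.

\begin{prp}\label{prp:local}
For $\tau\in\Phi_A^L$, one has
$\mu_A^{L,\tau}=e\bigl((S_A^L)_{\fp_\tau}\bigr)$.
\end{prp}

\begin{proof}
Put $s:=\rk\tau$ and $r:=d-s$. By Proposition~\ref{prp:orbits},
$\dim(S_A^L)_{\fp_\tau}=r$. Renumber the columns so that $a_1,\dots,a_s$ are
independent and belong to $\tau$. Rational row operations turn $\bar E$ into
generators $\eps_1,\dots,\eps_d$ of the same ideal that have the form
\[
\eps_i=x_i\xi_i+\sum_{j>s}c_{i,j}x_j\xi_j\quad(i\le s),\qquad
\eps_i=\sum_{j\notin\tau}c_{i,j}x_j\xi_j\quad(i>s).
\]
Write $x':=x_{s+1},\dots,x_n$ and $\eps':=\eps_{s+1},\dots,\eps_d$.

Let $S$ be any thin ring with $\one^\tau\in\Var(S)$. Then
$\eps_1,\dots,\eps_s,x'$ is a system of variables for the polynomial ring
$S[\xi_\tau^{-1}][x]$, and in this ring $\fP_\tau$ is generated by
$\fp_\tau$ and $\eps_1,\dots,\eps_s$. So $\eps_1,\dots,\eps_s$ is a regular
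sequence on $S[x]_{\fP_\tau}$, with quotient
\[
B(S):=S[x']_{\fp_\tau[x']} .
\]
By Lemma~\ref{lem:sop},
\begin{equation}\label{eq:finite}
\ell\bigl(B(S)/\ideal{\eps'}\bigr)<\infty .
\end{equation}

Now take $S=S_A^L$. Let $\fm=\fp_\tau B$ be the maximal ideal of $B:=B(S)$,
and put $\fq:=\ideal{\eps'}\subseteq\fm$. By (M2),
$\mu_A^{L,\tau}=e(\eps';B)$.

Consider $S':=\bigoplus_k\fp_\tau^k/\fp_\tau^{k+1}$. It is a quotient of
$\CC[\xi]$, with $\xi_j$ sent to its class in degree $0$ for $j\in\tau$ and
in degree $1$ for $j\notin\tau$. It is thin because $S$ is, and
$\one^\tau\in\Var(S')$ because $S'$ maps onto $S_\tau$. The ring $B(S')$ is
the localization of $\gr_\fm B$ at its irrelevant ideal, and the elements
$\eps'$ of $B(S')$ are the classes in $\fm/\fm^2$ of the elements $\eps'$ of
$B$. Hence \eqref{eq:finite} for $S'$ says that the graded ring
$\gr_\fm B/\ideal{\eps'}$ vanishes in large degrees.

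By Nakayama's lemma, $\fm^{l+1}=\fq\fm^l$ for some $l$; that is, $\fq$ is a
reduction of $\fm$ in the sense of \cite{NR54}. Then
$\fm^{k+l}\subseteq\fq^k\subseteq\fm^k$ for all $k$, and so
$e(\eps';B)=e(B)$. Finally, the passage from $S_{\fp_\tau}$ to $B$ only
extends the residue field of the associated graded ring. Hence
$e(B)=e(S_{\fp_\tau})$.
\end{proof}

\begin{cor}\label{cor:equal}
One has $\mu_{A,0}^{L,\tau}(\beta)=\mu_A^{L,\tau}$ if $\tau$ is a facet, or
if $H_i(K_\bullet(\beta))=0$ for all $i>0$.
\end{cor}

\begin{proof}
For a facet we have $s=d$ in the last proof, so $\ideal{\bar E}$ is
generated by a regular sequence on $S_A^L[x]_{\fP_\tau}$. By (M2), the two
bounds in Proposition~\ref{prp:key} then agree. The other case follows from
Theorem~\ref{thm:EK}.
\end{proof}

For pointed $A$, the higher Euler--Koszul homology vanishes exactly when
$\beta$ is not rank-jumping, and such $\beta$ form a dense Zariski open set
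\cite[Thms.~6.6, 9.1]{MMW05}. This turns the second hypothesis of the
corollary into that of \cite[Thm.~4.28]{SW08}. It is our only use of the
results of \cite{MMW05}.

\subsection{Index and volume formula}

Let $S$ be thin with $\one^\tau\in\Var(S)$. Then
$(S/\fp_\tau^k)[\xi_\tau^{-1}]$ is a graded $\CC[\ZZ\tau]$-module with
pieces of dimension at most one. It is therefore free, with one generator
for each coset of $\ZZ\tau$ among its degrees. Filtering by powers of
$\fp_\tau$ shows that its rank is its length at $\fp_\tau$. Thus
\begin{equation}\label{eq:count}
\ell\bigl((S/\fp_\tau^k)_{\fp_\tau}\bigr)=
\bigl|\deg\bigl((S/\fp_\tau^k)[\xi_\tau^{-1}]\bigr)/\ZZ\tau\bigr| .
\end{equation}

\begin{lem}\label{lem:index}
If $\tau$ is a facet, then
$\ell\bigl((S_A^L)_{\fp_\tau}\bigr)=[\ZZ^d:\ZZ\tau]$.
\end{lem}

\begin{proof}
By Proposition~\ref{prp:orbits} and the maximality of $\tau$, the ideal
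$\fp_\tau$ is nilpotent in $S_A^L[\xi_\tau^{-1}]$. In view of
\eqref{eq:count}, we must show that every coset of $\ZZ\tau$ contains a
degree of this ring.

The semigroup $\NN A$ maps onto the finite group $\ZZ^d/\ZZ\tau$. Let $w$ be
as in \eqref{eq:w}. Among the $u\in\NN^n$ with $Au$ in a given coset, choose
one that minimizes $w\cdot u$. Suppose that $\xi^{u+u'}\in I_A^L$ for some
$u'\in\NN^\tau$. Then $\xi^{u+u'}$ is the symbol of an element of $I_A$, so
there is $u''\in\NN^n$ with $Au''=A(u+u')$ and
$v\cdot u''<v\cdot(u+u')$. This gives
$w\cdot u''<w\cdot(u+u')=w\cdot u$, a contradiction. Hence $\xi^u\neq0$ in
$S_A^L[\xi_\tau^{-1}]$.
\end{proof}

\begin{dfn}
Let $\tau\in\Phi_A^L$, and let $\tau'\supseteq\tau$ be a facet. Following
\cite{SW08}, let $\pi\colon\ZZ\tau'\to\ZZ\tau'/(\ZZ\tau'\cap\QQ\tau)$ be the
projection, and put
\[
P_{\tau,\tau'}:=\conv\pi(\tau'\cup\{0\}),\qquad
Q_{\tau,\tau'}:=\conv\pi(\tau'\smallsetminus\tau).
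\]
We write $\vol_{\tau,\tau'}$ for the volume that equals $1$ on a unit simplex
of the lattice $\pi(\ZZ\tau')$.
\end{dfn}

The next formula is due to I.M.~Gel'fand, M.M.~Kapranov and A.V.~Zelevinsky
\cite[Ch.~5, Thm.~3.16]{GKZ94}. We include a proof.

\begin{lem}\label{lem:volume}
One has $e\bigl((S_{\tau'})_{\fp_\tau}\bigr)=
[(\ZZ\tau'\cap\QQ\tau):\ZZ\tau]\cdot
\vol_{\tau,\tau'}(P_{\tau,\tau'}\smallsetminus Q_{\tau,\tau'})$.
\end{lem}

\begin{proof}
If $\tau=\tau'$, both sides equal $1$. So let $r:=d-\rk\tau>0$, and drop the
subscripts of $P$, $Q$ and $\vol$. The group $\Lambda:=\ZZ\tau'/\ZZ\tau$ is
generated by the classes $b_j$ of the $a_j$ with
$j\in\tau'\smallsetminus\tau$. We view $\pi$ as a map on $\Lambda$; its
fibers have $\iota:=[(\ZZ\tau'\cap\QQ\tau):\ZZ\tau]$ elements. For
$k\in\NN$, put
\begin{align*}
U_k&:=\Bigl\{\sum u_jb_j\Bigm|u_j\in\NN,\ \sum u_j\ge k\Bigr\},\\
\Gamma_k&:=\Bigl\{\sum u_j\pi(b_j)\Bigm|u_j\in\RR_{\ge0},\
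\sum u_j\ge k\Bigr\}.
\end{align*}
By \eqref{eq:count}, the length of $(S_{\tau'}/\fp_\tau^k)_{\fp_\tau}$ is
$|U_0\smallsetminus U_k|$. We have $P=\bigcup_{0\le t\le1}tQ$ and
$\Gamma_1=\bigcup_{t\ge1}tQ$, so $P\cap\Gamma_1=Q$ by convexity. For $k\ge1$
it follows that $\Gamma_0\smallsetminus\Gamma_k=k(P\smallsetminus Q)$, and
hence
\[
|\pi^{-1}(\Gamma_0\smallsetminus\Gamma_k)|
=\iota\cdot\vol(P\smallsetminus Q)\cdot k^r/r!+O(k^{r-1}).
\]
It remains to show that $U_0\smallsetminus U_k$ and
$\pi^{-1}(\Gamma_0\smallsetminus\Gamma_k)$ differ by $O(k^{r-1})$ elements.

If $\pi(b)=\sum u_j\pi(b_j)$ with real $u_j\geq0$, then
$b-\sum\lceil u_j\rceil b_j$ lies in a fixed finite subset of $\Lambda$. A
large multiple $g$ of $\sum b_j$ translates this subset into $U_0$.
Therefore
\[
g+\pi^{-1}(\Gamma_i)\subseteq U_i\subseteq\pi^{-1}(\Gamma_i)
\quad\text{for all }i\in\NN .
\]
Let $b$ lie in exactly one of the two sets to be compared. Then
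$\pi(b)\in kP$, and $b\in\pi^{-1}(\Gamma_i)\smallsetminus U_i$ for $i=0$ or
$i=k$. So $\Gamma_i$ contains $\pi(b)$ but not $\pi(b)-\pi(g)$. Thus $\pi(b)$
is within a fixed distance of one of the hyperplanes that bound the
polyhedra $\Gamma_0$ and $\Gamma_k=k\Gamma_1$. The number of these
hyperplanes does not depend on $k$, so $kP$ contains only $O(k^{r-1})$ such
lattice points.
\end{proof}

\begin{thm}\label{thm:vol}
For all $\tau\in\Phi_A^L$,
\[
\mu_A^{L,\tau}=\sum_{\tau\subseteq\tau'\in\Phi_A^{L,d-1}}
[\ZZ^d:\ZZ\tau']\cdot[(\ZZ\tau'\cap\QQ\tau):\ZZ\tau]\cdot
\vol_{\tau,\tau'}(P_{\tau,\tau'}\smallsetminus Q_{\tau,\tau'}).
\]
\end{thm}

\begin{proof}
The associativity formula \cite[\S4.7]{BH93} states that
$e(B)=\sum_\fp\ell(B_\fp)\,e(B/\fp)$, where $\fp$ runs over the primes with
$\dim B/\fp=\dim B$. For $B=(S_A^L)_{\fp_\tau}$ these are, by
Proposition~\ref{prp:orbits}, the ideals $\fp_{\tau'}$ of the facets
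$\tau'\supseteq\tau$. Now apply Proposition~\ref{prp:local} and
Lemmas~\ref{lem:index} and \ref{lem:volume}.
\end{proof}

\begin{exa}
The matrix $A=\begin{pmatrix}1&-1\end{pmatrix}$ is not pointed, and
$I_A=\ideal{\del_1\del_2-1}$. If $v_1+v_2>0$, the umbrella consists of
$\emptyset$, $\{1\}$ and $\{2\}$, with $\mu_A^{L,\tau}$ equal to $2$, $1$
and $1$. If $v_1+v_2=0$, its only member is $\{1,2\}$, with multiplicity
$1$. If $v_1+v_2<0$, it is empty, in agreement with
$\sigma(\del_1\del_2-1)=-1$.
\end{exa}

\appendix

\section{On filtered maps}

A filtered $D$-module $N$ carries an increasing exhaustive filtration
$(N_m)_{m\in\ZZ}$ with $L_kD\cdot N_m\subseteq N_{k+m}$. We do not assume
that it is separated or bounded below. Submodules and quotients receive the
induced filtrations, so that $\gr(N/N'')=\gr N/\gr N''$ for a submodule
$N''$.

The filtration is \emph{good} if $\bigoplus_mN_mz^m$ is finite over the Rees
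ring $\bigoplus_mL_mD\,z^m$. This ring is generated by $z$, the
$x_jz^{c-v_j}$ and the $\del_jz^{v_j}$, whose commutators are $0$ or
$\pm z^c$. Filtering it by the order in $\del$ gives a commutative
polynomial ring, so it is Noetherian. In particular, good filtrations induce
good filtrations on subquotients.

\begin{lem}\label{lem:filtered}
Let $f\colon N\to N'$ be a $D$-linear map of filtered modules with
$f(N_m)\subseteq N'_m$, and put $\bar f:=\gr f$. Assume that $\gr N'$ is
finite over $W$.
\begin{enumerate}
\item[(a)] There is a submodule $Z\subseteq\ker\bar f$ such that
$\gr(\im f)/\im\bar f$ and $(\ker\bar f)/Z$ have finite filtrations by
$W$-submodules with the same factors, up to order and isomorphism.
\item[(b)] If the filtration on $N'$ is good, one can take $Z=\gr(\ker f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $k\ge1$, define graded submodules $Z_k\subseteq\gr N$ and
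$B_k\subseteq\gr N'$ whose parts of degree $m$ are the images of
\[
N_m\cap f^{-1}(N'_{m-k})\qquad\text{and}\qquad N'_m\cap f(N_{m+k-1}),
\]
respectively. The $Z_k$ descend from $Z_1=\ker\bar f$. The $B_k$ ascend from
$B_1=\im\bar f$, and their union is $\gr(\im f)$. As $\gr N'$ is Noetherian,
$B_k=\gr(\im f)$ for $k\gg0$.

The space $N_m\cap f^{-1}(N'_{m-k})$ maps onto $(Z_k/Z_{k+1})_m$, and through
$f$ it maps onto $(B_{k+1}/B_k)_{m-k}$. Either map kills $u$ exactly when
\[
f(u)\in f(N_{m-1})+N'_{m-k-1}.
\]
This gives isomorphisms $Z_k/Z_{k+1}\cong B_{k+1}/B_k$, which are $W$-linear
since $f$ is $D$-linear. So $Z=Z_k$ has the required property for all
$k\gg0$.

(b) The submodule $\bigoplus_m(\im f\cap N'_m)z^m$ of $\bigoplus_mN'_mz^m$
has finitely many homogeneous generators. By choosing preimages for them, we
see that for $k\gg0$ one has $\im f\cap N'_{m-k}\subseteq f(N_{m-1})$ for
all $m$. Every element of $N_m\cap f^{-1}(N'_{m-k})$ is then congruent
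modulo $N_{m-1}$ to an element of $\ker f$. Hence $Z_k=\gr(\ker f)$.
\end{proof}

\end{document}
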